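\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{{\bf A}}
\newcommand{\Ah}{\widehat{\bf A}}
\newcommand{\D}{{\bf D}}
\newcommand{\F}{{\bf F}}
\newcommand{\K}{{\bf K}}
\newcommand{\V}{{\bf V}}
\newcommand{\Sg}{{\bf\Sigma}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The eigenvalue density of large Vandermonde matrices exists and is smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit eigenvalue distributions of random Vandermonde matrices are known through their moments, and Ryan and Debbah left open the problem of identifying these as the moments of a density. It is shown that a density exists, apart from a possible atom at zero, and that it is infinitely differentiable on the whole positive axis. This holds for every aspect ratio and every continuous, positive phase density. It also holds for the multiplicative convolution with any diagonal matrices whose entries are bounded above and bounded away from zero. Existence of a density is proved for the other Vandermonde convolutions considered here as well. No equation for the Stieltjes transform is used. The proof of smoothness rests on a motion of the phases which pushes eigenvalues in one direction, and on a Harnack inequality which makes it possible to continue the laws of many groups of phases analytically at the same time.
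\end{abstract}

\section{Introduction}
For Gaussian matrices, and more generally in free probability, much more is known about a limit eigenvalue distribution than its moments. The Stieltjes transform satisfies an equation, from which the existence and the regularity of a density can be deduced~\cite{belinschi}. For structured matrices with few independent entries no such equation is usually available. Their limits are constructed by the method of moments, which does not tell a smooth distribution from a singular one.

An important example is the $N\times L$ Vandermonde matrix
\begin{equation}\label{vdef}
\V=\frac1{\sqrt N}\begin{pmatrix}1&\cdots&1\\ e^{-\ii\omega_1}&\cdots&e^{-\ii\omega_L}\\ \vdots&&\vdots\\ e^{-\ii(N-1)\omega_1}&\cdots&e^{-\ii(N-1)\omega_L}\end{pmatrix},
\end{equation}
where the phases $\omega_j$ are i.i.d.\ with density $p_\omega$ on $[0,2\pi]$, and $L/N\to c\in(0,\infty)$. It describes irregular sampling of bandlimited signals, and line-of-sight channels with linear arrays~\cite{nordio,rd1}. Ryan and Debbah~\cite{rd1,rd2} computed the limit moments of $\V^H\V$ and of several convolutions. With $\D(N)$ diagonal and $\V_1,\V_2$ independent, these include, in the numbering of~\cite{rd2},
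\begin{description}
\item[1)] $\D(N)\V^H\V$ and $\D(N)+\V^H\V$,
\item[3)] $\V_1^H\V_1\V_2^H\V_2$ and $\V_1^H\V_1+\V_2^H\V_2$,
\item[4)] $\V_1\V_1^H\V_2\V_2^H$ and $\V_1\V_1^H+\V_2\V_2^H$.
\end{description}
One of the open problems which conclude~\cite{rd2} is to identify the Vandermonde moments with those of a density. The answer is not suggested by the moments themselves. They lie between those of the Marchenko--Pastur law and those of the purely atomic Poisson law, and eigenvalue histograms show peaks near the integers~\cite{rd1}. Tucci and Whiting proved that the moments determine a measure, and studied the extreme eigenvalues~\cite{tw1,tw2}. Boedihardjo and Dykema found the limit $*$-moments~\cite{bd}. To our knowledge, even absolute continuity has not been established in the literature.

The closest earlier result concerns random Toeplitz matrices, whose moments are built from the same polytope volumes. Bryc, Dembo and Jiang conjectured that their limit has a smooth density~\cite{bdj}, and Sen and Vir\'ag proved that it has a bounded one~\cite{sv}; see~\cite{bv} for a recent account. That proof averages over Gaussian variables on which the matrix depends monotonically, as in Wegner's estimate~\cite{wegner}. The matrix (\ref{vdef}) has no such variables. It is a Euclidean random matrix~\cite{mpz}, meaning that only positions are random. For Schr\"odinger operators with random positions there are results on absolute continuity at high energies~\cite{tip}, and on H\"older continuity of the distribution function near the spectral edge~\cite{klns}. Known proofs of smoothness typically use regular random couplings together with strong disorder, localization, or exact solvability~\cite{cfs,dkm,lloyd}.

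This paper proves the following, with none of these assumptions:

{\em Away from zero, the limit eigenvalue distributions of $\V^H\V$ and $\D(N)\V^H\V$ have infinitely differentiable densities, whatever the aspect ratio, and however singular the distribution of $\D(N)$ is.}

Section~\ref{sec:background} fixes notation and recalls the known limit results. The precise statements are in Section~\ref{sec:results}, and Section~\ref{sec:method} describes the method and its sources. All proofs are in the appendices.

\section{Random matrix background essentials}\label{sec:background}
Matrices are written in boldface. The transpose and the hermitian transpose are $(\cdot)^\top$ and $(\cdot)^H$, the trace and the normalized trace are $\Tr$ and $\tr$, and $|\cdot|$ is the Euclidean norm. The number of negative eigenvalues is denoted $n_-$. We write ${\bf X}[\xi]=\xi^H{\bf X}\xi$ and $\im{\bf X}=({\bf X}-{\bf X}^H)/2\ii$. If $\im{\bf X}>0$, then $\Tr\log{\bf X}$ is defined by the principal logarithm. It is holomorphic in ${\bf X}$, and its imaginary part lies between $0$ and $\pi$ times the size of ${\bf X}$.

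The matrices $\D(N)$ are $L\times L$, diagonal, nonnegative and uniformly bounded, and their eigenvalue distributions converge to a measure $\nu$. Phase densities are continuous on $[0,2\pi]$.

\begin{definition}
The limit distribution of an ensemble of matrices with real eigenvalues is the weak limit of its mean eigenvalue distributions.
\end{definition}

By Theorems 1 and 3 of~\cite{rd1},
\begin{equation}\label{moments}
\lim_{N\to\infty}\E\tr\big((\D(N)\V^H\V)^n\big)=\sum_{\rho}K_{\rho,u}D_\rho\,(2\pi c)^{|\rho|-1}\int_0^{2\pi}p_\omega(x)^{|\rho|}dx .
\end{equation}
Here $\rho$ runs through the partitions of $\{1,\dots,n\}$, the number $K_{\rho,u}\in(0,1]$ depends only on $\rho$, and $D_\rho=\prod_{W\in\rho}\int t^{|W|}d\nu(t)$. These moments are at most $(Cn)^n$, so by Carleman's criterion they determine a limit distribution $\mu_{c,\nu,\omega}$, as in~\cite{tw1}. For uniform phases we write $\mu_{c,\nu}$. Comparing moments gives
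\begin{equation}\label{mixture}
\mu_{c,\nu,\omega}=\int_0^{2\pi}\mu_{2\pi cp_\omega(x),\nu}\;p_\omega(x)\,dx .
\end{equation}
The moments of the other matrices in 1), 3) and 4) converge by Theorem 1 of~\cite{rd2}, and are at most $(Cn)^{2n}$ by H\"older's inequality. Since the eigenvalues are nonnegative, these matrices also have limit distributions.

\section{Statement of main results}\label{sec:results}
The main result concerns the multiplicative convolution in 1).

\begin{theorem}\label{main}
Assume that $c>0$, that $p_\omega$ is continuous and strictly positive on $[0,2\pi]$, and that $\nu$ has compact support in $(0,\infty)$. Then the limit distribution of $\D(N)\V^H\V$ has the form
\[
\mu_{c,\nu,\omega}=\mu_{c,\nu,\omega}(\{0\})\,\delta_0+f(\lambda)\,d\lambda,\qquad f\in C^\infty(0,\infty).
\]
\end{theorem}

Theorem~\ref{main} is proved in Appendices~\ref{app:main} and~\ref{app:block}. The atom cannot be left out, since it has mass at least $1-1/c$ when $c>1$. Taking $\D(N)={\bf I}$ gives the following.

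\begin{corollary}
For $c$ and $p_\omega$ as in Theorem~\ref{main}, there is a nonnegative $f\in C^\infty(0,\infty)$ such that
\[
\lim_{N\to\infty}\E\tr\big((\V^H\V)^n\big)=\int_0^\infty\lambda^nf(\lambda)\,d\lambda\qquad\mbox{for all }n\ge1 .
\]
\end{corollary}

In particular, the peaks seen in the histograms are neither atoms nor cusps. By Theorem 6 of~\cite{rd2}, the sum in 4) has the limit distribution of a single matrix $\V\V^H$ whose phase density is a mixture of the two given ones. It therefore also has a smooth density on $(0,\infty)$ when that mixture is strictly positive.

\subsection{Convolutions of independent Vandermonde matrices}
Existence of a density is much easier than smoothness, and holds more generally.

\begin{theorem}\label{ac}
Let ${\bf P}_N$ be a fixed hermitian polynomial in independent $N\times\lfloor c_jN\rfloor$ Vandermonde matrices, their adjoints, and diagonal matrices whose entries are initial segments of fixed sequences. Assume that every monomial contains the same number $d\ge1$ of Vandermonde factors, and that ${\bf P}_N$ has a limit distribution $\mu$. Then $\mu$ has a density $f$ on $\mathbb R\setminus\{0\}$, and $|\lambda|f(\lambda)$ is bounded. For $\mu=\mu_{c,\nu,\omega}$ one has $\lambda f(\lambda)\le1+1/c$.
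\end{theorem}

This covers the convolutions 3) and 4) of matrices with $N$ rows, since the products there have the same nonzero eigenvalues as $\V_2\V_1^H\V_1\V_2^H$ and $\V_2^H\V_1\V_1^H\V_2$.

\subsection{The convolution $\lim_{N\to\infty}(\D(N)+\V^H\V)$}
This convolution is not homogeneous. It can inherit a singular part from $\D(N)$, but it cannot create one.

\begin{theorem}\label{additive}
The limit distribution $\mu$ of $\D(N)+\V^H\V$ satisfies $\mu(Z)\le\nu(Z)$ for every Borel set $Z$ of Lebesgue measure zero.
\end{theorem}

Theorems~\ref{ac} and~\ref{additive} are proved in Appendix~\ref{app:ac}.

\section{The method of proof}\label{sec:method}
On the scale $1/N$ the phases form a Poisson process, and $\V^H\V$ becomes the sinc kernel on its points. The proof of Theorem~\ref{main} has three ingredients.

{\em A monotone motion.} Moving points preserves the trace, so it cannot lower all eigenvalues. However, suppose that the points drift towards a special finite cluster, which we call a comb. A residue identity shows that every eigenvalue passing a given level then passes it downwards. Running this motion for an imaginary time makes the resolvent analytic across the real axis in a local shift of the spectral parameter. Vector fields on the random parameters are a known tool for Wegner estimates~\cite{klns}, and complex shifts of random variables appear in~\cite{cfs}.

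{\em A Harnack inequality.} Imaginary time replaces probabilities by complex weights, and the total variation of these grows exponentially with the number of combs. We show that the complex correction is dominated by the true law when it is tested on holomorphic functions with positive imaginary part. Such positivity passes to products without loss. The comb thus plays the role which the Cauchy distribution has in Lloyd's model~\cite{lloyd}. One step uses Kolmogorov's bound for fractional moments, in the spirit of~\cite{am}.

{\em Few channels.} The resolvent of the sinc kernel has a Christoffel--Darboux form~\cite{iiks}. As in the multipole method~\cite{gr}, distant groups of points therefore interact through matrices of bounded size, up to a negligible error. This gives regularity when the spectral parameter is shifted on a sparse periodic set. Interpolation then combines the translates of that set, much as in Bernstein's theorem on separate analyticity.

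\section{Conclusion and further directions}
The Vandermonde moments are the moments of a density which is smooth on $(0,\infty)$, and the same holds after multiplicative convolution with a positive diagonal matrix. The convolutions 3) and 4) have densities away from zero, and additive convolution with a diagonal matrix creates no singular part.

We have not found a closed formula for the density or for the moments, and the proof says nothing about the behavior of the density at zero. Its constants grow quickly with the order of the derivative, so it does not show real analyticity. Smoothness for the remaining convolutions is also not addressed.

\appendices
\section{The proofs of Theorem~\ref{ac} and Theorem~\ref{additive}}\label{app:ac}
\subsection{The proof of Theorem~\ref{ac}}
Use the same phases for all $N$, and let $N'=\lfloor\theta N\rfloor$ with $\theta>1$. After padding with zeros, each $\sqrt N\V$ and each diagonal matrix differs from its version for $N'$ by a matrix of rank $O(N'-N)$. By homogeneity, the same holds for $N^{d/2}{\bf P}_N$ and $N'^{d/2}{\bf P}_{N'}$. Count their eigenvalues above $N^{d/2}\lambda$, where $\lambda>0$. At points of continuity this gives
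\[
\big|\theta\,\mu((\theta^{-d/2}\lambda,\infty))-\mu((\lambda,\infty))\big|\le C(\theta-1),
\]
and hence $\mu((\theta^{-d/2}\lambda,\lambda])\le C(\theta-1)$. So the distribution function is Lipschitz in $\log\lambda$, with constant $2C/d$. Negative $\lambda$ are treated in the same way.

For $\mu_{c,\nu,\omega}$ we may take the entries of $\D(N)$ from a fixed sequence, and count the eigenvalues of $N\V\D(N)\V^H$. By interlacing, a new row or column in $\V$ changes the count by at most one. Thus $d=2$ and $C=(1+c)/c$.

\subsection{The proof of Theorem~\ref{additive}}
Write $\K=\V^H\V$ and ${\bf H}=\D(N)+\K$, and let $\mu_\theta$ be the limit distribution of $\D(N)+\theta\K$, for $1/2\le\theta\le1$. The rank comparison above, with $N'=\lfloor N/\theta\rfloor$, shows that the distribution functions of $\mu_\theta$ and $\mu$ differ by at most $C(1-\theta)$. Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$, and let $\varphi'=\chi$. Then $|\int\varphi\,d(\mu-\mu_\theta)|\le C(1-\theta)\int\chi$, while
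\[
\tr\varphi({\bf H})-\tr\varphi(\D(N)+\theta\K)=(1-\theta)\tr(\K\chi({\bf H}))+O\big((1-\theta)^2\|\chi'\|_\infty\tr\K^2\big).
\]
Letting $N\to\infty$ and then $\theta\to1$ gives $\limsup\E\tr(\K\chi({\bf H}))\le C\int\chi$. Since $\tr\K=1$, Duhamel's formula and the Cauchy--Schwarz inequality give
\[
\big|\tr\big(\chi({\bf H})(e^{\ii t{\bf H}}-e^{\ii t\D(N)})\big)\big|\le|t|\,\tr(\K\chi({\bf H}))^{1/2}.
\]
Let $\chi_0\in C_c^\infty$ be nonnegative and equal to $1$ on the support of $\chi$. Fourier inversion of $\chi_0$ now yields
\[
\int\chi\,d\mu\le\int\chi_0\,d\nu+C(\chi_0)\Big(\int\chi\Big)^{1/2}.
\]
For a compact null set $Z$, let first $\chi$ and then $\chi_0$ decrease to the indicator of $Z$. The general case follows by inner regularity.

\section{The proof of Theorem~\ref{main}}\label{app:main}
Put $\cN(\lambda)=c\,\mu_{c,\nu}((\lambda,\infty))$. Fix $\lambda_0>0$, an integer $k\ge3$, and a compact interval of values $c>0$. We will show that the $k$'th difference with step $\theta$ satisfies
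\begin{equation}\label{goal}
|\Delta_\theta^k\cN(\lambda)|\le C\theta^{k-1}
\end{equation}
for small $\theta>0$, uniformly in $c$ and in $\lambda$ near $\lambda_0$. By (\ref{mixture}), the distribution function of $\mu_{c,\nu,\omega}$ then satisfies the same bound. It is continuous by Theorem~\ref{ac}. A continuous function whose $k$'th differences are $O(\theta^{k-1})$ on an interval is $C^{k-2}$ there, by the classical theorem of Marchaud (see~\cite{dl}). As $k$ and $\lambda_0$ are arbitrary, Theorem~\ref{main} follows.

Let $T$ be a large integer, and set
\[
\delta=\frac1{15k^2},\quad M=\frac{60}\delta,\quad \ell=\lceil T^\delta\rceil,\quad r=\lceil T^{\delta/(2M+30)}\rceil,\quad\sigma=r^{-4},\quad\eta=T^{-\kappa}.
\]
The constant $\kappa$ is chosen below. Constants $C$ depend neither on $T$ nor on the configuration of points. The exponent in $T^{O(1)}$ depends neither on $\kappa$ nor on the constants chosen in Appendix~\ref{app:block}.

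\subsection{The Poisson model}
Let $S(z)=\sin(\pi z)/(\pi z)$. Let the $x_j$ form a Poisson process of intensity $c$ on $\mathbb R$, with independent weights $b_j$ such that $1/b_j$ has law $\nu$. For a finite set of points put $\K=(S(x_j-x_{j'}))$.

\begin{lemma}\label{poisson}
For the points in $[0,T]$, and locally uniformly in $\lambda,c>0$,
\[
T^{-1}\E\,n_-(\diag(\lambda b_j)-\K)=\cN(\lambda)+O(T^{-1/5}).
\]
\end{lemma}
\begin{IEEEproof}
Take uniform phases, i.i.d.\ entries in $\D(N)$, and $N$ a multiple of $T$. With $x_j=N\omega_j/2\pi$, a diagonal unitary conjugates $\V^H\V$ to the matrix with entries
\[
\frac{\sin\pi(x_j-x_{j'})}{N\sin(\pi(x_j-x_{j'})/N)}.
\]
Cut $[0,N)$ into intervals of length $T$, and delete the entries which join different intervals. The deleted part has expected squared Frobenius norm $O(N\log T/T)$. As $N\to\infty$, each remaining block converges in law to $\K$. Write $\D=\diag(1/b_j)$. The Hoffman--Wielandt inequality gives, for bounded Lipschitz $\varphi$,
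\[
\Big|c\int\varphi\,d\mu_{c,\nu}-T^{-1}\E\Tr\varphi(\D^{1/2}\K\D^{1/2})\Big|\le C\,\mathrm{Lip}(\varphi)\sqrt{\log T/T}.
\]
Bound the indicator of $(\lambda,\infty)$ above and below by ramps of width $T^{-1/4}$, and use that $\cN$ is locally Lipschitz by Theorem~\ref{ac}. Sylvester's law of inertia finishes the proof.
\end{IEEEproof}

We realize the process as $x_j=a_j+\sigma\zeta_j$. The {\em anchors} $a_j$ are Poisson with intensity $c$, and the $\zeta_j$ are independent standard Gaussians. Each point is also given, independently, a {\em label} $n_j\in\mathbb Z$, equal to $n$ with probability proportional to $e^{-|a_j-n|}$. The logarithm of this probability is $2$-Lipschitz in $a_j$. We keep the points with labels in $[-\ell,T+\ell)$.

Let $w_*$ be uniform on $[0,1/T]$ and independent of the points. For real $w_0,\dots,w_{\ell-1}$ of modulus at most $1/\ell$, put
\[
e_j=b_j\big(\lambda+w_*+w_{n_j\bmod\ell}\,1_{0\le n_j<T}\big),\qquad
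\Phi(w_0,\dots,w_{\ell-1})=T^{-1}\E\,n_-(\diag(e_j)-\K).
\]
Deleting a point changes $n_-$ by at most one, so Lemma~\ref{poisson} gives
\begin{equation}\label{diagonal}
\Phi(w,\dots,w)=\cN(\lambda+w)+O(T^{-1/5}).
\end{equation}

\begin{lemma}\label{separate}
As a function of any one variable $w=w_s\in(-1/\ell,1/\ell)$, with the others fixed, $\Phi$ is within $C/T$ of a function which is harmonic and bounded by $C$ in the disc $|w|<1/\ell$.
\end{lemma}

We first deduce (\ref{goal}). Let $I_s$ be Lagrange interpolation in $w_s$ at $1/\delta$ equidistant nodes of $[-\ell^{-2},\ell^{-2}]$. Taylor expansion of the harmonic function shows that $|\Phi-I_s\Phi|\le C/T$ on the cube $[-\ell^{-2},\ell^{-2}]^\ell$. The $I_s$ have bounded norms, so the same estimate holds for a product of at most $k$ of them. The interpolant is a bounded polynomial of bounded degree in the chosen variables, and hence its derivatives of order $k$ in them are $O(\ell^{2k})$. Every mixed difference of $\Phi$ of order $k$ and step $\theta$ inside the cube is therefore $O(\ell^{2k}\theta^k+1/T)$.

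If $k\theta\le\ell^{-2}$, the $k$'th difference along the diagonal is a sum of $\ell^k$ such mixed differences. By (\ref{diagonal}),
\[
|\Delta_\theta^k\cN(\lambda)|\le C\big(\ell^{3k}\theta^k+\ell^k/T+T^{-1/5}\big).
\]
Take $T=\lceil\theta^{-5k}\rceil$. Then $\ell^{3k}\le C/\theta$ and $k\theta\le\ell^{-2}$, and (\ref{goal}) follows. It remains to prove Lemma~\ref{separate}.

\subsection{Response matrices}
Let $u(z)=(\cos\pi z,\sin\pi z)$ and $\alpha\wedge\alpha'=\alpha_1\alpha'_2-\alpha_2\alpha'_1$, so that $u(x)\wedge u(z)=\sin\pi(z-x)$. A vector $q\in\mathbb C^{2M}$ is identified with a $\mathbb C^2$-valued polynomial of degree less than $M$. For points $z_j$, which may be complex, we associate with $\xi=(\psi,q)$ the functions
\begin{equation}\label{field}
Y(z)=q(z)+\sum_j\frac{\psi_ju(z_j)}{\pi(z-z_j)},\qquad Y(z)\wedge u(z)=q(z)\wedge u(z)+\sum_j\psi_jS(z-z_j).
\end{equation}
With $(\F q)_j=q(z_j)\wedge u(z_j)$, define the complex symmetric matrices
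\[
\A=\diag(e_j)-\K+\ii\eta{\bf I},\qquad
\Ah=\begin{pmatrix}\A&-\F\\-\F^\top&\ii\eta{\bf I}\end{pmatrix},\qquad
\Sg=\ii\eta{\bf I}-\F^\top\A^{-1}\F .
\]
We call $\Sg$ the {\em response}. The {\em residual} of $\xi$ is the vector with entries
\[
(\Ah\xi)_j=(e_j+\ii\eta)\psi_j-(Y\wedge u)(z_j),
\]
and $\xi$ is a {\em solution} if its residual vanishes. In that case $\Ah\xi=(0,\Sg q)$. For solutions $\xi,\xi'$ of two systems with the same index set, it follows that
\begin{equation}\label{green}
q'^H(\Sg-\Sg'^H)q=\xi'^H(\Ah-\Ah'^H)\xi,\qquad\im\Sg[q]=\im\Ah[\xi].
\end{equation}
Let $\mathfrak H$ be the set of complex symmetric $2M\times2M$ matrices with positive definite imaginary part. For real data, $\Sg\in\mathfrak H$.

Fix $s$. The {\em centers} are the integers $y\in[0,T)$ congruent to $s$ modulo $\ell$. The {\em block} of $y$ consists of the points with $|n_j-y|\le r$, and its {\em core} of those with $n_j=y$. The points in no block form the {\em background}. The blocks and the background are independent, and $w=w_s$ affects only the cores.

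Let $\A_\circ$ be $\diag(e_j)-\K$ on the background. We call the background, together with $w_*$, {\em regular} if
\begin{itemize}
\item it lies in $[-2T,2T]$, at distance at least $r/2$ from all centers,
\item it has at most $\log^2T$ points in each unit interval,
\item $\|\A_\circ^{-1}\|\le T^7$.
\end{itemize}
On any set of at most $T^2$ points, $\diag(e_j)-\K$ is singular for at most $T^2$ values of $w_*$. At distance at least $T^{-6}$ from these values its inverse has norm $O(T^6)$. So the inverse has norm at most $T^7$, except with probability $O(T^{-3})$. Together with standard tail bounds, this shows that the background is regular except with probability $O(T^{-3})$.

Let $\A_y(w)$ and $\Sg_y(w)$ refer to the system formed by the background and the block of $y$ alone. The following lemma is proved in Appendix~\ref{app:block}.

\begin{lemma}\label{block}
Fix a regular background and a center $y$, and let $\E$ be the expectation over the block. There are a finite complex measure $\tilde P$ on the configurations of the block, and matrices ${\bf Z}_w$ depending on the configuration, holomorphic in $|w|<1/\ell$ and lying in a fixed compact subset of $\mathfrak H$, with the following property. If $G$ is holomorphic on $\mathfrak H$ and $0\le\im G\le1$, then
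\[
\mathcal L_wG:=\E\,G(\Sg_y(0))+\int\big(G({\bf Z}_w)-G({\bf Z}_0)\big)\,d\tilde P
\]
satisfies $0\le\im\mathcal L_wG\le1$, and for real $w$
\[
\im\mathcal L_wG=\E\im G(\Sg_y(w))+O(T^{-2}).
\]
Moreover, for real $w$, the function $\E\im(\Tr\log\A_y(w)-\Tr\log\A_y(0))$ is within $O(T^{-2})$ of a function which is harmonic and bounded by $1$ in $|w|<1/\ell$.
\end{lemma}

\subsection{The proof of Lemma~\ref{separate}}
Fix a real $w$, and take $\eta=0$ at first. We exclude an event of probability $O(T^{-2})$, outside which the following holds. The background is regular, there are at most $T^2$ points, and each block lies within $2r$ of its center. Also, the full matrix and all the $\A_y$ have inverses of norm at most $T^7$, both at $w$ and at $0$.

Let $k_x=(S(x-x_j))_j$ and $\F_\circ$ be formed from the background. Eliminating the background replaces the kernel $S(x-x')$ on the blocks by
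\[
\tilde K(x,x')=S(x-x')+k_x^\top\A_\circ^{-1}k_{x'} .
\]
For the solution of the background system with polynomial $q$, the function $Y\wedge u$ equals
\[
P_q(x)=q(x)\wedge u(x)+k_x^\top\A_\circ^{-1}\F_\circ q .
\]
For constant $q$ this is $q\wedge\tilde u(x)$, where $\tilde u(x)=u(x)+\sum_j(\A_\circ^{-1}k_x)_ju(x_j)$ has norm at most $T^9$.

Multiplying $Y$ by $z$ multiplies both $\psi_j$ and $(Y\wedge u)(x_j)$ by $x_j$, and so preserves the equations. Hence, for $l<M$, each component of $x^l\tilde u(x)$ equals $P_q(x)$ for a real $q$ with $|q|\le T^{O(1)}$. Similarly, put $\psi=\A_\circ^{-1}k_{x'}$, and consider
\[
Y(z)=\frac{u(x')}{\pi(z-x')}+\sum_j\frac{\psi_ju(x_j)}{\pi(z-x_j)} .
\]
It satisfies the background equations, and $Y\wedge u=\tilde K(\cdot,x')$. Multiplication by $\pi(z-x')$ gives the solution with $q=\tilde u(x')$. Therefore
\[
\tilde K(x,x')=\frac{\tilde u(x')\wedge\tilde u(x)}{\pi(x-x')} .
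\]

For $x,x'$ in different blocks, replace $1/(x-x')$ by its Taylor polynomial of degree $M-1$ at the two centers. This changes the Schur complement by at most $T^{20}(4r/\ell)^M\le T^{-10}$ in norm. Its inertia is thus unchanged, and its inverse remains $O(T^7)$. The new matrix has the form
\[
\tilde\A={\bf\Delta}-{\bf U}{\bf B}{\bf J}{\bf B}^\top{\bf U}^\top,\qquad{\bf\Delta}=\bigoplus_y{\bf\Delta}_y,\quad{\bf U}=\bigoplus_y{\bf U}_y .
\]
Here ${\bf\Delta}_y$ is the Schur complement of $\A_\circ$ in $\A_y$, and $({\bf U}_yq)_j=P_q(x_j)$. The real symmetric matrix in the middle depends only on the background, and has norm $T^{O(1)}$. We have factored it with ${\bf B}$ injective, $\|{\bf B}\|\le T^{O(1)}$, and ${\bf J}$ diagonal with entries $\pm1$.

Put $\Sg_\circ=-\F_\circ^\top\A_\circ^{-1}\F_\circ$. Then $\Sg_y-\Sg_\circ=-{\bf U}_y^\top{\bf\Delta}_y^{-1}{\bf U}_y$. So the two Schur complements of
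\[
\begin{pmatrix}{\bf\Delta}&{\bf UB}\\{\bf B}^\top{\bf U}^\top&{\bf J}\end{pmatrix}
\]
are $\tilde\A$ and
\[
{\bf X}={\bf J}+{\bf B}^\top\Big(\bigoplus_y(\Sg_y-\Sg_\circ)\Big){\bf B}.
\]
It follows that $\|{\bf X}^{-1}\|\le T^{O(1)}$. By additivity of inertia, $n_-$ of the full matrix equals $\sum_yn_-(\A_y)+n_-({\bf X})$ plus a number which depends only on the background.

Now restore $\eta$. The matrices $\A_y$ and ${\bf X}$ change by $\eta T^{O(1)}$, and acquire positive imaginary parts. Since their inverses are $T^{O(1)}$, we can fix $\kappa$ so large that, for the full matrix,
\begin{equation}\label{inertia}
n_-(\diag(e_j)-\K)\Big|_0^w=\frac1\pi\im\Big(\sum_y\Tr\log\A_y+\Tr\log{\bf X}\Big)\Big|_0^w+O(1).
\end{equation}
For any regular background, both sides are bounded by $C$ times the sum of $T$ and the number of points, because $w$ changes $\A_y$ only on the core. The left side obeys this bound for every background. The excluded event therefore changes the expectations by $O(1)$.

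Condition on a regular background. The sum over $y$ in (\ref{inertia}) is handled by the last statement of Lemma~\ref{block}. The function $G=(\pi T)^{-1}\Tr\log{\bf X}$ is holomorphic in the variables $\Sg_y\in\mathfrak H$, with $0\le\im G\le1$. Apply $\mathcal L_w$ in each variable in turn. Each application preserves the bounds on the imaginary part, and holomorphy in the other variables. The result is holomorphic in $|w|<1/\ell$, with imaginary part in $[0,1]$. For real $w$, replacing the functionals by expectations one at a time shows that this imaginary part is $\E\im G+O(1/T)$. Averaging over the regular backgrounds proves Lemma~\ref{separate}.

\section{The proof of Lemma~\ref{block}}\label{app:block}
Choose an integer $p\ge M$ so large that the quantities $r^{-2p}T^{O(1)}$ which occur below are $o(\eta)$, and put $m=p+M+7$. The remaining constants are chosen in the order $\tau_0,\Theta,\tau_1,n,R,\varepsilon,\beta,g$, after which $T$ is taken large. Until $g$ is fixed, no constant $C$ depends on it.

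\subsection{Two inequalities from function theory}
For $\Sg,\Sg'\in\mathfrak H$, let $\varrho(\Sg,\Sg')$ be the least $\varrho$ such that
\[
|q'^H(\Sg-\Sg'^H)q|\le\varrho\,\big(\im\Sg[q]\,\im\Sg'[q']\big)^{1/2}\quad\mbox{for all }q,q'.
\]
If $G$ is holomorphic on $\mathfrak H$ and $\im G\ge0$, then
\begin{equation}\label{schwarz}
\im G(\Sg)\le|G(\Sg)-\overline{G(\Sg')}|\le\varrho(\Sg,\Sg')^2\im G(\Sg').
\end{equation}
Indeed, for nonconstant $G$, real affine changes reduce this to the case $\Sg'=\ii{\bf I}$, $G(\Sg')=\ii$. The Cayley transform maps $\mathfrak H$ onto the unit ball of symmetric matrices, and
\[
\|(\Sg-\ii{\bf I})(\Sg+\ii{\bf I})^{-1}\|^2\le1-4/\varrho^2 .
\]
The Schwarz lemma gives the same bound for $|G-\ii|^2/|G+\ii|^2$ at $\Sg$. Hence $|G+\ii|^2\le\varrho^2\im G\le\varrho^2|G+\ii|$.

Next, let $\Omega=\{|\tau|\le\tau_0,\ \im\tau\ge0\}$. If $U\ge0$ is harmonic on $\Omega$ and $0<\tau_1\le\tau_0/2$, then
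\begin{equation}\label{halfdisc}
U(\ii\tau_1)\le\frac1{\pi\tau_1}\int_{-\tau_0}^{\tau_0}U(\tau)\,d\tau+C_0\frac{\tau_1}{\tau_0}U(\ii\tau_0/2),
\end{equation}
with an absolute constant $C_0\ge1$. To see this, note that the Poisson kernel of $\Omega$ is bounded on the diameter by that of the half-plane. On the arc, for $\tau_0=1$, reflection shows that it is proportional to $(1-|z|^2)\im z\,\im z'/(|z-z'|^2|z-\bar z'|^2)$.

\subsection{The comb}
Let $\mathcal H$ be the Hilbert space of $\mathbb C^2$-valued power series $h=\sum_lh^{(l)}(z/2R)^l$, with $\|h\|^2=\sum_l|h^{(l)}|^2$. Write $h_{\ge m}$ for the part with $l\ge m$. For a finite set $\Gamma$ of points $z_j=x_j+\tau v_j$, put
\[
\A_\Gamma=\diag(e_j)-\K,\qquad(\F_\Gamma h)_j=h(z_j)\wedge u(z_j),\qquad
\Ah_\Gamma(\tau)=\begin{pmatrix}\A_\Gamma&-\F_\Gamma\\-\F_\Gamma^\top&0\end{pmatrix}.
\]
Fix $e_0=\lambda_0b_0$, where $1/b_0$ is in the support of $\nu$.

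\begin{lemma}\label{comb}
There are $\tau_0\in(0,1)$ and $\Theta\ge1$ such that, for every $\tau_1\in(0,\tau_0/2)$, one can find $n,R,\varepsilon,C$, and finitely many positions $x_j^0\in[2,R]$ with velocities $v_j\in\{0,-1\}$, for which the following holds. Assume that $x_j,e_j$ are real, and that $|x_j-x_j^0|$, $|e_j-e_0|$ and $\eta$ are less than $\varepsilon$.
\begin{enumerate}
\item For $\tau\in\Omega$ and all $\psi,h$, with $f=(\A_\Gamma+\ii\eta{\bf I})\psi-\F_\Gamma h$,
\[
\im\Ah_\Gamma(\tau)[\psi,h]\ge\im\tau\,\Big(C^{-1}(|\psi|^2+\|h\|^2)-C\|h_{\ge m}\|^2-C|f|^2\Big).
\]
\item For $\tau\in\{\ii\tau_1,\ii\tau_0/2\}$ we have $\|(\A_\Gamma+\ii\eta{\bf I})^{-1}\|\le C$. The operator $\Sg_\Gamma=-\F_\Gamma^\top(\A_\Gamma+\ii\eta{\bf I})^{-1}\F_\Gamma$ satisfies $\|\Sg_\Gamma\|\le\Theta n$, and $\im\Sg_\Gamma[h]\ge n\|h\|^2/\Theta$ whenever $\|h_{\ge m}\|\le\|h\|/\Theta$.
\end{enumerate}
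\end{lemma}
\begin{IEEEproof}
Choose an integer $k_0>e_0$, and $s_0\in(0,1)$ with $k_0(1-S(s_0))=e_0$. A {\em resonator} at $a$ with detuning $\theta$ consists of $k_0$ points at $a$ with velocity $0$, and $k_0$ points at $a+s_0-\theta$ with velocity $-1$. The motion adds $\tau$ to the detuning. The eigenvectors of its matrix $e_0{\bf I}-\K$ do not depend on $\theta$. The vector $\phi=(1,\dots,1,-1,\dots,-1)/\sqrt{2k_0}$ has eigenvalue
\[
e_0-k_0(1-S(s_0-\theta))=\gamma\theta+O(\theta^2),\qquad\gamma=-k_0S'(s_0)>0 .
\]
The other eigenvalues, $e_0$ and $e_0-k_0(1+S(s_0-\theta))$, stay away from zero for small $\theta$.

There will be $2m$ types $(l,\iota)$, with $1\le l\le m$ and $\iota\in\{0,1/2\}$. For each type take $2n+1$ resonators, with detunings $\tau_0n'/n$ for $|n'|\le n$, where $\tau_0<s_0/4$. Place them at points of $2\mathbb Z+\iota$ within $O(n\sqrt R)$ of $lR/(2m)$, so that all resonators are at least $\sqrt R$ apart.

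As $R\to\infty$, the operator $\Ah_\Gamma(\tau)$ converges in norm, uniformly for $|\tau|\le2\tau_0$. In the limit, different resonators do not interact, and $h(z_j)$ is replaced by $h(lR/(2m))=\sum_{l'}h^{(l')}(l/4m)^{l'}$. The operators are holomorphic in $\tau$ and real for real $\tau$, so $\im\Ah_\Gamma/\im\tau$ converges uniformly on $\Omega$ as well. Both assertions are stable under small perturbations of this kind, after a fixed increase of $C$ and $\Theta$. It is therefore enough to prove them for the limit, with $x_j=x_j^0$, $e_j=e_0$ and $\eta=0$. In the rest of this proof, constants do not depend on $n$, $\tau_0$ or $\tau_1$.

On a resonator of type $(l,\iota)$, the $\phi$-component of $\F_\Gamma h$ is $\Lambda_{l,\iota}h+O(|\theta+\tau|\,\|h\|)$, where
\[
\Lambda_{l,\iota}h=\sqrt{k_0/2}\;h(lR/(2m))\wedge(u(\iota)-u(\iota+s_0)).
\]
The two vectors $u(\iota)-u(\iota+s_0)$ are nonzero and orthogonal. Polynomial interpolation at $m$ nodes thus gives
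\begin{equation}\label{sampling}
\sum_{l,\iota}|\Lambda_{l,\iota}h|^2\ge C^{-1}\|h\|^2-C\|h_{\ge m}\|^2 .
\end{equation}
Split $\psi$ into its $\phi$-components $\alpha$ and the remainder $\psi^\perp$. For small $\tau_0$, the definition of $f$ and (\ref{sampling}) give
\[
|\psi^\perp|^2\le C(n\|h\|^2+|f|^2),\qquad n\|h\|^2\le C(\tau_0^2|\alpha|^2+n\|h_{\ge m}\|^2+|f|^2).
\]
On the other hand,
\[
\frac{\im\Ah_\Gamma[\psi,h]}{\im\tau}\ge\frac\gamma2|\alpha|^2-C|\psi^\perp|^2-C\sqrt n\,|\psi|\,\|h\|\ge\frac\gamma4|\alpha|^2-C(n\|h\|^2+|f|^2).
\]
For small $\tau_0$ these three inequalities imply 1).

For 2), let $\tau=\ii\tau'$ with $\tau'\in\{\tau_1,\tau_0/2\}$. Then
\[
\Sg_\Gamma=-\frac1\gamma\Big(\sum_{|n'|\le n}\frac1{\ii\tau'+\tau_0n'/n}\Big)\sum_{l,\iota}\Lambda_{l,\iota}^\top\Lambda_{l,\iota}+O(n).
\]
The sum in parentheses equals $-\ii\vartheta n/\tau_0$, where $\vartheta$ is real and tends to $2\arctan(\tau_0/\tau')$ as $n\to\infty$. So $2\le\vartheta\le4$ for large $n$. For small $\tau_0$, (\ref{sampling}) now gives 2), with $\Theta$ independent of $\tau_1$ and $n$.
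\end{IEEEproof}

We use the comb with $\tau_1=\tau_0/(8C_0\Theta^4)$. We may assume that $R\ge8$ and $\varepsilon<s_0/8$.

\subsection{Good blocks and their motion}
Call an even integer $y'$ a {\em comb site} if the block has the following two properties.
\begin{itemize}
\item Its anchors within distance $g+1$ of $y'$ correspond one to one to the points of the comb, with $|a_j-y'-x_j^0|<\varepsilon/2$ and $|\lambda_0b_j-e_0|<\varepsilon/2$.
\item Its other anchors within distance $\log^3T$ of $y'$ satisfy $\sum|a_j-y'|^{-2}\le1$.
\end{itemize}
Here $g\ge8R$ is a large constant. Prescribe $\lfloor\log^2T\rfloor$ even integers within $\log^6T$ of the center, at mutual distances at least $3\log^3T$. They are comb sites independently, each with a probability which is bounded below for fixed $g$.

The block is {\em good} if one of these integers is a comb site, all its anchors are within $2r$ of the center, those of the core are within $\log^6T$, and no unit interval contains more than $\log^2T$ anchors. The probability that this fails is smaller than any power of $T$.

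Fix a good block with $|\zeta_j|\le2\log T$, so that $|x_j-a_j|\le r^{-3}$. Move the origin to its first comb site. We keep the original norm on $q$, which differs from the coefficient norm at the new origin by at most a factor $T^{O(1)}$. Let $\Gamma$ be the comb, and call all other points of the block and the background {\em outer}. For $\lambda$ near $\lambda_0$, Lemma~\ref{comb} applies to $\Gamma$. The outer points satisfy
\[
|x_j|\ge g,\qquad\sum_{\rm outer}|x_j|^{-2}\le2 .
\]

Put $v(z)=-z^{-2p-1}$. Give the outer points of the block the velocities $v_j=\beta v(a_j)$, where $0<\beta<1$, and give the background velocity zero. Move the outer points to $z_j=x_j+tv_j$ and the comb to $z_j=x_j+\tau v_j$. The resulting matrices are denoted $\A(t,\tau,w)$, $\Ah(t,\tau,w)$ and $\Sg(t,\tau,w)$.

Write $\xi=(\psi_\Gamma,\xi_o)$, and let $\Ah_o(t)$ be the part of $\Ah$ which acts on $\xi_o$. Let $h_t$ be the function $Y$ of (\ref{field}) with the comb terms left out, and put $P=h_0\wedge u$. Define
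\[
W_{p'}^2=\sum_{\rm outer}|\psi_j|^2|x_j|^{-2p'-2},\qquad\cB_t=|\psi_\Gamma|+\|h_t\|,\qquad\|\xi\|=\cB_0+W_p .
\]
By the Cauchy--Schwarz inequality, $\sum_{\rm outer}|\psi_j||x_j|^{-p'-2}\le2W_{p'}$. For $|t|,|t'|\le2$ this gives
\begin{align}
\|h_t-h_{t'}\|&\le C\beta|t-t'|W_p,\label{e1}\\
\|(h_t)_{\ge m}\|&\le Cg^{-1}W_{p'}\qquad(p'\le m-2),\label{e2}\\
|P(z)|&\le C(1+|z|)^{p+2}\|\xi\|\qquad(|\im z|\le3).\label{e3}
\end{align}
For (\ref{e2}), note that the coefficient of $z^l$ in $h_t$ is at most $C2^lg^{p'+1-l}W_{p'}$ when $l\ge m$. For (\ref{e3}), subtract from $h_0$ its Taylor polynomial of degree $p+1$. What remains of $P$ is $z^{p+2}\sum\psi_jx_j^{-p-2}S(z-x_j)$. By Cauchy's estimates, the derivatives of $P$ obey the same bound for $|\im z|\le2$.

Let $\tilde\xi$ be a second vector, with $\tilde\psi$ and $\tilde P$ defined accordingly. Write the change of $S(z_j-z_{j'})$ as the sum of the changes caused by moving each point alone, and a mixed term $O(|t|^2|v_jv_{j'}|)$. Summing, and using (\ref{e3}) for $P''$ and $\tilde P''$, we get
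\begin{equation}\label{e4}
\tilde\xi_o^H(\Ah_o(t)-\Ah_o(0))\xi_o=-t\sum_{\rm outer}v_j\Big(\overline{\tilde\psi_j}P'(x_j)+\psi_j\overline{\tilde P'(x_j)}\Big)+O(\beta^2|t|^2\|\xi\|\|\tilde\xi\|).
\end{equation}
Only points with $|x_j|\le3r$ move, so the sum is $O(r^3\|\xi\|\|\tilde\xi\|)$. The core lies within $3\log^6T$ of the origin, so $|\psi_{\rm core}|\le r\|\xi\|$. The terms which involve the comb are $O(\|\xi\|\|\tilde\xi\|)$. Hence, for $|t|,|\tau|\le\tau_0$ and $|w|\le r^{-7}$,
\begin{equation}\label{e5}
\big|\tilde\xi^H(\Ah(t,\tau,w)-\Ah(0,0,0))\xi\big|\le Cr^3\|\xi\|\|\tilde\xi\| .
\end{equation}
Finally, the comb is coupled to $\xi_o$ through $\F_\Gamma h_t$, so that
\begin{equation}\label{split}
\Ah[\xi]=\Ah_o(t)[\xi_o]+\ii\eta|\psi_\Gamma|^2+\Ah_\Gamma(\tau)[\psi_\Gamma,h_t]+O(|\psi_\Gamma|\,\|h_t-h_{\bar t}\|).
\end{equation}

\subsection{The motion is monotone}
\begin{lemma}\label{monotone}
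Let $\beta$ be small enough, and then $g$ large enough. Let $t\in\Omega$, and let $w$ be real with $|w|\le r^{-7}$. If $\xi$ has residual $f$ for $\Ah=\Ah(t,t,w)$, then
\begin{equation}\label{dissipation}
\im\Ah[\xi]\ge\frac\eta2|\xi|^2+\im t\,\big(C^{-1}\|\xi\|^2-C|f|_\infty^2\big).
\end{equation}
For $t=\ii\sigma$ the same holds for complex $w$ with $|w|\le r^{-7}$.
\end{lemma}
\begin{IEEEproof}
The constants in this proof do not depend on $\beta$. Write $h=h_0$ and $h^\#(z)=\overline{h(\bar z)}$, and put $Q=h\cdot u$, using the bilinear scalar product. Since $P'=h'\wedge u+\pi Q$ and $Q'=h'\cdot u-\pi P$, we have
\[
P'Q^\#-P^\#Q'=h'\wedge h^\#+\pi\,h\cdot h^\# .
\]
This function is rational, and $O(z^{2M-2})$ at infinity. So the residues of its product with $v$ add up to zero. The function $P$ is entire, and $Q$ has principal part $\psi_j/(\pi(z-x_j))$ at $x_j$. The residue at the origin is $O(\|h\|^2)$. Thus
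\begin{equation}\label{virial}
-2\sum_{\rm outer}v(x_j)\re(\bar\psi_jP'(x_j))=\sum_{\rm outer}v'(x_j)\re(\bar\psi_jP(x_j))+O(\|h\|^2).
\end{equation}
By (\ref{e3}) and the definition of the residual,
\[
P(x_j)=(e_j+\ii\eta)\psi_j+O(|f|_\infty+|\psi_\Gamma|+\beta\|\xi\|)
\]
at the outer points. Now $v'(x)=(2p+1)x^{-2p-2}$, and the $e_j$ are bounded below by a positive constant. For small $\beta$, the right side of (\ref{virial}) is therefore at least $C^{-1}W_p^2-C\cB_0^2-C|f|_\infty^2$.

Take $\tilde\xi=\xi$ in (\ref{e4}). The remainder there is holomorphic in $t$ and real for real $t$, so its imaginary part is $O(\beta^2\im t\,\|\xi\|^2)$. Replacing $v_j$ by $\beta v(x_j)$ changes the sum by $O(r^{-1}\|\xi\|^2)$ on the block, because $|x_j-a_j|\le r^{-3}$. On the background it changes the sum by at most $r^{-2p}T^{O(1)}|\xi|^2\le\eta|\xi|^2/2$. For small $\beta$ and large $T$ we obtain
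\[
\im\Ah_o(t)[\xi_o]+\eta|\psi_\Gamma|^2\ge\frac\eta2|\xi|^2+\beta\im t\,\big(C^{-1}W_p^2-C\cB_0^2-C|f|_\infty^2\big).
\]
By Lemma~\ref{comb}, (\ref{e1}) and (\ref{e2}),
\[
\im\Ah_\Gamma(t)[\psi_\Gamma,h_t]\ge\im t\,\big(C^{-1}\cB_0^2-C(\beta^2+g^{-2})W_p^2-C|f|_\infty^2\big).
\]
The error term in (\ref{split}) is $O(\beta\im t\,\cB_0W_p)$. Adding up, and taking first $\beta$ small and then $g$ large, gives (\ref{dissipation}).

A complex $w$ changes the quadratic form by $O(r^{-5}\|\xi\|^2)$ and the residual by $O(r^{-6}\|\xi\|)$. Both are negligible when $\im t=\sigma=r^{-4}$.
\end{IEEEproof}

In the situations of Lemma~\ref{monotone}, taking $f=0$ shows that $\A$ is invertible and that $\im\Sg\ge\eta{\bf I}/2$. Since $|\Sg q|\le T^{O(1)}|\xi|$, it also shows that $\|\Sg\|\le T^{O(1)}/\eta$. We define
\[
{\bf Z}_w=\Sg(\ii\sigma,\ii\sigma,w).
\]

\subsection{Choosing a real time}
\begin{lemma}\label{realtime}
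There is a set of $t\in[0,\tau_0/2]$, of measure at least $\tau_0/4$, for which the following holds. For every $\tau\in\Omega$, every solution of $\Ah(t,\tau,0)$ satisfies
\begin{equation}\label{observe}
\|(h_t)_{\ge m}\|\le Cg^{-1}\cB_t,\qquad\|\xi\|^2\le C\big(r^{2M+10}\cB_t^2+\eta|\xi|^2\big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $\A=\A(t,t,0)$. We use three kinds of test vectors $f=f(t)$:
\begin{enumerate}
\item the coordinate vectors of the comb,
\item the coordinate vectors of the outer points, multiplied by $|x_j|^{-p-1}$,
\item for $l\ge0$ and $\alpha=1,2$, the vector which equals $(2R)^lz_j^{-l-1}u_\alpha(z_j)$ at the outer points and vanishes on the comb.
\end{enumerate}
All are holomorphic in $t$ and real for real $t$. For $|t|\le2$ and $\xi=(\psi,0)$ they satisfy $|f|_\infty\le C$ and $|f^\top\psi|\le C\|\xi\|$. For the third kind this holds because $f^\top\psi$ is a component of $-\pi h_t^{(l)}$.

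Let $f$ be a sum or difference of two test vectors. For $t\in\Omega$ put $\psi=\A^{-1}f$ and $\varphi(t)=-f^\top\psi$. Then
\[
\im\Ah[\xi]=-\im(f(\bar t)^\top\psi)=\im\varphi(t)+O(\im t\,\|\xi\|).
\]
So (\ref{dissipation}) gives $\im\varphi\ge\im t\,(C^{-1}\|\xi\|^2-C)$. Hence $\im\varphi>-C_1$ on $\Omega$ for a constant $C_1$. As $|\varphi|\le C\|\xi\|$, it also follows that $|\varphi(\ii\tau_0/2)|\le C$. The positive harmonic function $\re(C_1-\ii\varphi)^{1/2}$ is comparable to $|C_1-\ii\varphi|^{1/2}$, and its Poisson integral at $\ii\tau_0/2$ yields $\int_0^{\tau_0/2}|\varphi|^{1/2}dt\le C$. By polarization, any two test vectors satisfy
\[
\int_0^{\tau_0/2}|\tilde f^\top\A^{-1}f|^{1/2}dt\le C .
\]

Give vectors of the first kind the weight $\varpi_f=1$, and those of the third kind the weight $\varpi_f=(3/4)^l$. Take $\tilde f$ of the second kind, multiply by $|x_j|^{-2}\varpi_f^{1/2}$, and sum over $j$ and $f$. By Markov's inequality, there is a set of $t$ of measure at least $\tau_0/4$ on which
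\begin{equation}\label{testbound}
\sum_f\varpi_f|(\A^{-1}f)_j|\le C|x_j|^{p+5}\qquad\mbox{for all outer }j.
\end{equation}

Fix such a $t$ and a solution of $\Ah(t,\tau,0)$. Its function $Y$ is $O(\cB_t)$ on the circle $|z|=3R/2$. Split $z^{-M}Y=Y_++Y_-$ into the partial fractions with poles outside and inside this circle. The coefficients of $Y_+$, in the sense of (\ref{field}), are $\psi_j^+=z_j^{-M}\psi_j$. By Cauchy's formula, $Y_+=O(\cB_t)$ for $|z|\le5R/4$, and the coefficient of $z^{-l-1}$ in $Y_-$ is $O((3R/2)^l\cB_t)$.

Extend $\psi^+$ by zero to the comb. Dividing the outer equations by $z_j^M$ shows that $\A\psi^+$ equals $Y_-\wedge u$ at the outer points. At the comb points of $\A$ it equals $-Y_+\wedge u$. So $\A\psi^+$ is a combination of test vectors of the first and third kinds, with coefficients $O(\varpi_f\cB_t)$. By (\ref{testbound}),
\[
|\psi_j|\le C|x_j|^{p+M+5}\cB_t\qquad\mbox{for all outer }j.
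\]
Thus $W_{m-2}\le C\cB_t$, and (\ref{e2}) gives the first claim. The block contributes at most $Cr^{2M+10}\cB_t^2$ to $W_p^2$, and the background at most $r^{-2p}|\xi|^2\le\eta|\xi|^2$. With (\ref{e1}) this gives the second claim.
\end{IEEEproof}

\subsection{The Harnack inequality}
\begin{lemma}\label{harnack}
Let $g$ be large enough. If $G$ is holomorphic on $\mathfrak H$, $\im G\ge0$, and $|w|<1/\ell$, then
\[
|G({\bf Z}_w)-G({\bf Z}_0)|\le Cr^{-3}\int_0^{\tau_0}\!\!\int_{-\tau_0}^{\tau_0}\im G(\Sg(t,\tau,0))\,d\tau\,dt .
\]
\end{lemma}
\begin{IEEEproof}
Fix a real $t$ from Lemma~\ref{realtime}. The error term in (\ref{split}) then vanishes. By (\ref{observe}) and part 1) of Lemma~\ref{comb}, for large $g$ all solutions of $\Ah(t,\tau,0)$ with $\tau\in\Omega$ satisfy
\begin{equation}\label{combdiss}
\im\Ah[\xi]\ge\eta|\xi|^2+C^{-1}\im\tau\,\cB_t^2 .
\end{equation}
So $\tau\mapsto\Sg(t,\tau,0)$ maps $\Omega$ holomorphically into $\mathfrak H$, and $U(\tau)=\im G(\Sg(t,\tau,0))$ is harmonic and nonnegative.

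Let $\tau$ be $\ii\tau_1$ or $\ii\tau_0/2$. Part 2) of Lemma~\ref{comb} gives $\cB_t\le C\|h_t\|$ for solutions. We now fix $g$ so large that (\ref{observe}) implies $\|(h_t)_{\ge m}\|\le\|h_t\|/\Theta$. Eliminating $\psi_\Gamma$ leaves the form $\Ah_o(t)[\xi_o]+\Sg_\Gamma[h_t]$, to which (\ref{green}) also applies. Therefore
\[
\im\Sg[q]\ge\eta|\xi_o|^2+n\|h_t\|^2/\Theta .
\]
For the responses $\Sg,\Sg'$ at these two values of $\tau$, and their solutions $\xi,\xi'$, it also gives
\[
|q'^H(\Sg-\Sg'^H)q|\le2\eta|\xi_o||\xi_o'|+2\Theta n\,\|h_t(\xi)\|\,\|h_t(\xi')\| .
\]
Hence $\varrho(\Sg,\Sg')\le2\Theta^2$, and (\ref{schwarz}) shows that $U(\ii\tau_0/2)\le4\Theta^4U(\ii\tau_1)$. Insert (\ref{halfdisc}). By the choice of $\tau_1$ its last term can be absorbed, so that $\Sg_*=\Sg(t,\ii\tau_0/2,0)$ satisfies
\begin{equation}\label{interior}
\im G(\Sg_*)\le C\int_{-\tau_0}^{\tau_0}\im G(\Sg(t,\tau,0))\,d\tau .
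\end{equation}

It remains to compare ${\bf Z}_w$ with $\Sg_*$, for $|w|\le r^{-7}$. Let $\xi$ and $\xi'$ be solutions of the two systems. By (\ref{green}) and (\ref{e5}),
\[
|q'^H({\bf Z}_w-\Sg_*^H)q|\le2\eta|\xi||\xi'|+Cr^3\|\xi\|\|\xi'\| .
\]
By (\ref{dissipation}), $\eta|\xi|^2+r^{-4}\|\xi\|^2\le C\im{\bf Z}_w[q]$. By (\ref{observe}) and (\ref{combdiss}), $\eta|\xi'|^2+r^{-2M-10}\|\xi'\|^2\le C\im\Sg_*[q']$. Thus $\varrho({\bf Z}_w,\Sg_*)\le Cr^{M+10}$. Now (\ref{schwarz}), followed by the Schwarz lemma in the variable $w$, gives
\[
|G({\bf Z}_w)-G({\bf Z}_0)|\le C|w|\,r^{2M+27}\im G(\Sg_*).
\]
Since $1/\ell\le Cr^{-2M-30}$, the lemma follows by inserting (\ref{interior}) and averaging over the admissible $t$.
\end{IEEEproof}

\subsection{Averaging over the block}
For a good block, the vector $\vec v=(v_j)$ of velocities does not depend on $\zeta$. It satisfies $1\le|\vec v|\le\sum_j|v_j|\le C$. Write $\zeta=\zeta^\perp+\zeta^\parallel\vec v/|\vec v|$. Let $\mathcal E$ be the event that the block is good, $|\zeta^\perp|_\infty\le\log T$, and $|\zeta^\parallel|\le\log T$. Its complement has probability smaller than any power of $T$. With $\mathbb P$ the law of the block, define
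\[
d\tilde P=1_{\mathcal E}\,e^{-\ii\zeta\cdot\vec v+|\vec v|^2/2}\,d\mathbb P .
\]

{\em Positivity.} For real $t\in[0,\tau_0]$ and $|\tau|\le\tau_0$, the matrix $\Sg(t,\tau,0)$ is the ordinary response of the block whose anchors have been moved, with the labels, the weights and $\zeta$ unchanged. For a given comb site, all anchors are moved by one injective map. It is a translation near each position of the comb, and it equals $a\mapsto a+t\beta v(a)$ for $|a|>g+1$. Its derivative is at least $1$. The probabilities of the labels change by a total factor of at most $\exp(2\sum|v_j|)\le C$. Changing variables in the Poisson law, and summing over the possible comb sites, we get
\[
\E\big[1_{\mathcal E}\im G(\Sg(t,\tau,0))\big]\le C\log^2T\;\E\im G(\Sg_y(0)).
\]
For large $T$, Lemma~\ref{harnack} therefore implies
\[
|\mathcal L_wG-\E\,G(\Sg_y(0))|\le\E\im G(\Sg_y(0)).
\]
Thus $\im\mathcal L_wG\ge0$. Applying this to $\ii-G$ gives $\im\mathcal L_wG\le1$.

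{\em Real $w$.} In the expectation of $1_{\mathcal E}\,(G(\Sg_y(w))-G(\Sg_y(0)))$, shift the integration over $\zeta^\parallel$ by $\ii|\vec v|$. This moves the points by $\ii\sigma\vec v$, and Lemma~\ref{monotone} shows that the integrand is holomorphic in the rectangle which is swept out. The upper side of the rectangle gives exactly $\int(G({\bf Z}_w)-G({\bf Z}_0))\,d\tilde P$. On the vertical sides the Gaussian density is $O(e^{-(\log^2T)/2})$. The integrand is bounded there by a fixed power of $T$, by (\ref{schwarz}) with $\Sg'=\ii{\bf I}$ and the bounds which follow Lemma~\ref{monotone}. Outside $\mathcal E$ we use $0\le\im G\le1$. This proves that $\im\mathcal L_wG=\E\im G(\Sg_y(w))+O(T^{-2})$.

{\em The logarithm.} For real $w$,
\[
\frac{d}{dw}\Tr\log\A_y(w)=\sum_{j\in\rm core}b_j\big(\A_y(w)^{-1}\big)_{jj}.
\]
Each term is $O(1/\eta)$ for real configurations. By (\ref{dissipation}) this is also true on the rectangle. The same shift therefore shows that the expectation of the sum is within $O(T^{-2})$ of
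\[
\int\sum_{j\in\rm core}b_j\big(\A(\ii\sigma,\ii\sigma,w)^{-1}\big)_{jj}\,d\tilde P,
\]
which is holomorphic in $|w|<1/\ell$. To bound it, apply (\ref{dissipation}) with $q=0$ and with $f$ the coordinate vector of a core point $j$. This gives $\sigma\|\xi\|^2\le C(1+|\psi_j|)\le C(1+r\|\xi\|)$, so that $|\psi_j|\le Cr^6$. The core has at most $r$ points, so the function is $O(r^7)$. Its primitive vanishing at $0$ is $O(r^7/\ell)$, which is less than $1$. The imaginary part of this primitive is the required harmonic function. This completes the proof of Lemma~\ref{block}, and hence of Theorem~\ref{main}.

\end{document}
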